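\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfencoding=auto]{hyperref}

\title{Identifying Irreducible Characters of the Symmetric Group with Polylogarithmically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an oracle reports values of an unknown irreducible character $\chi_\lambda$ of the symmetric group $S_n$. Chow and Paulhus showed that $\lambda$ can be found with $O(n^{3/2})$ queries and asked for a more efficient method; Miller lowered the bound to~$n$. We give a randomized polynomial-time algorithm that, for every~$\lambda$, finds $\lambda$ with high probability using only $(\log n)^{O(1)}$ queries. It works equally well if the oracle reports the normalized values $\chi_\lambda(\pi)/\chi_\lambda(1)$. The algorithm reads long stretches of the Young diagram at once from the prime factorizations of suitable character values. The proof is unconditional.
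\end{abstract}

\section{Introduction}

How much of a row of the character table of $S_n$ must we see in order to know which row it is?

Chow and Paulhus~\cite{chow-paulhus} posed this question in the following form. We know~$n$, and an oracle knows a partition $\lambda$ of~$n$. A \emph{query} is a permutation $\pi\in S_n$, which we may choose in the light of earlier answers, and the answer to it is $\chi_\lambda(\pi)$. The goal is to name~$\lambda$. They achieved this with $O(n^{3/2})$ queries, and they raised the possibility that far fewer might do.

Miller~\cite{miller} gave a simpler algorithm with at most $n$ queries. Lee~\cite{lee} found many sets of $n-1$ classes that can be fixed in advance, extending the older fact that a character is determined by its values on cycles (see Wildon~\cite{wildon}). Kemp and Ramgoolam~\cite{kemp-ramgoolam}, motivated by gauge theory, studied how many normalized values on short cycles are needed. Frobenius's formula implies that $2\sqrt n$ of them are enough, as we note in Section~\ref{sec:access}.

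There is a reason why such bounds are powers of~$n$. It takes on the order of $\sqrt n$ bits to specify a partition. An algorithm that extracts $O(\log n)$ bits from each answer, such as a parity, a hook length, or a content sum, therefore needs $\Omega(\sqrt n/\log n)$ queries. Character values can have far more digits than that, but in general they are alternating sums over which we have little control. Our main result is that one can nevertheless learn $\sqrt n/(\log n)^{O(1)}$ bits per query.

\begin{theorem}
\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. For every partition $\lambda$ of $n\ge2$, given oracle access to $\chi_\lambda$ or to $\chi_\lambda/\chi_\lambda(1)$, the algorithm makes $O((\log n)^C)$ queries and outputs $\lambda$ with probability at least $1-1/n$. It runs in time polynomial in~$n$, and each of its queries can be answered from $\lambda$ in time polynomial in~$n$.
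\end{theorem}

The probability is over the algorithm's own random choices; nothing is assumed about~$\lambda$. Unlike the algorithms of \cite{chow-paulhus} and~\cite{miller}, ours is not deterministic, and we do not know whether it can be made so.

The original aim of Chow and Paulhus was to find a permutation on which two given characters differ. Theorem~\ref{thm:main} yields a very short list of candidates even when only one of the two characters is given.

\begin{corollary}
Given a partition $\lambda$ of~$n$, one can generate in polynomial time a random list of $O((\log n)^C)$ permutations such that, for each partition $\mu\ne\lambda$ of~$n$, with probability at least $1-2/n$ the list contains a $\pi$ with $\chi_\lambda(\pi)\ne\chi_\mu(\pi)$.
\end{corollary}

\begin{proof}
List the queries that the algorithm makes to~$\chi_\lambda$. If $\chi_\mu$ agrees with $\chi_\lambda$ on all of them, then the same random choices produce the same output for both characters, and that output is wrong for one of them.
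\end{proof}

The source of information in our algorithm is the hook-length formula. If we can strip off the first principal hook of a partition, then the ratio of two degrees, one before and one after, tells us something about the diagram for every large prime. There are three obstacles to using this. We must know the exact length of the hook, and we cannot afford to search for it as in \cite{chow-paulhus,miller}. Primes see only a sparse set of positions, and they see these only in mirror-image pairs. Finally, our remedies for the first two obstacles lose a small part of the diagram, which has to be restored. We overcome all three by passing to $t$-cores for random values of~$t$. The only fact about the distribution of primes that we need is Chebyshev's estimate.

Section~\ref{sec:background} collects the tools. Section~\ref{sec:structure} describes the algorithm and proves Theorem~\ref{thm:main}, assuming two subroutines. These are constructed in Sections \ref{sec:expose} and~\ref{sec:read}.

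\section{Background}
\label{sec:background}

Standard facts about partitions and symmetric functions that we use without proof can be found in \cite[Chapter~2]{james-kerber} and \cite[Chapter~I]{macdonald}. We regard characters as functions of cycle types, and write $1^*$ for as many parts equal to~$1$ as are needed. All partitions indexing characters have size at most~$n$, and
\[
L:=\log_2 n.
\]
We assume that $n$ is sufficiently large; Lemma~\ref{lem:moments} below takes care of the remaining~$n$. \emph{With high probability} means with probability at least $1-n^{-A}$, where $A$ can be made any desired constant by multiplying the numbers of random samples by a constant.

\subsection{Bead Sequences}

A \emph{bead sequence} is a function $m\colon\mathbb Z\to\{0,1\}$ that equals $1$ far to the left and $0$ far to the right. A position $s$ is a \emph{bead} if $m(s)=1$ and a \emph{gap} otherwise. The bead sequence $m_\nu$ of a partition $\nu$ has its beads at $\nu_i-i$ for $i\ge1$. In particular, the beads of $m_\varnothing$ are the negative integers. The conjugate partition satisfies $m_{\nu'}(s)=1-m_\nu(-1-s)$.

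The hooks of $\nu$ of length $d$ correspond to the beads $s$ for which $s-d$ is a gap, so their number is
\[
\eta_d(\nu):=\sum_s m_\nu(s)\bigl(1-m_\nu(s-d)\bigr).
\]
Moving such a bead to $s-d$ removes a border strip of size~$d$. Its sign in the Murnaghan--Nakayama rule is $-1$ to the number of beads jumped over.

\begin{definition}
A \emph{mark} of $\nu$ is a position at which $m_\nu$ and $m_\varnothing$ differ. A \emph{pair} consists of a mark $x\ge0$ and a mark $y<0$, and its \emph{length} is $x-y$. To \emph{cancel} the pair is to move the bead at $x$ to~$y$, which erases both marks.
\end{definition}

The marks are the Frobenius coordinates of $\nu$ in another notation. They lie in $[-n,n)$ and can be listed as
\[
y_1<\dots<y_r<0\le x_r<\dots<x_1,
\]
where $r=\rk(\nu)$, the \emph{rank}, is the number of principal hooks. The principal hook lengths $h_i=x_i-y_i$ are distinct and sum to~$|\nu|$. We set $h_1(\varnothing)=0$. We have
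\begin{equation}
\label{eq:rank}
\rk(\nu)^2\le|\nu|\le\rk(\nu)\,h_1(\nu).
\end{equation}
After a pair is cancelled, the new $h_i$ lies between the old $h_{i+1}$ and the old~$h_i$. So a cancellation does not increase~$h_1$, and it lowers the number of principal hooks longer than a given bound by at most one.

\subsection{Cores and Sorting}

Fix $t\ge1$, and call the residue classes modulo $t$ \emph{runners}. Let $\sort_t m$ be the result of sliding the beads of $m$ to the left along their runners as far as they will go. Then $\sort_t m_\nu$ is the bead sequence of the $t$-core, $\core_t\nu$. See Figure~\ref{fig:sort}.

\begin{figure}[!ht]
\[
\begin{array}{r|rrrr|rrrrrr}
s&-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
m_\nu&1&\underline0&\underline0&1&0&\underline1&0&0&\underline1&0\\
\sort_4m_\nu&1&1&\underline0&1&\underline1&0&0&0&0&0\\
\sort_6m_\nu&1&\underline0&1&1&0&\underline1&0&0&0&0
\end{array}
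\]
\caption{The Partition $\nu=(5,3,2)$ and Two of Its Cores, with Marks Underlined}
\label{fig:sort}
\end{figure}

The operation $\sort_t$ is one pass of Shellsort. Part (b) of the next lemma is classical in that setting \cite[Section~5.2.1]{knuth}; for cores with coprime moduli, see Olsson~\cite{olsson}.

\begin{lemma}
\label{lem:sort}
{\rm(a)} If two bead sequences differ in exactly one position, then after $\sort_t$ they differ in exactly one position, which is on the same runner. Hence sorting never increases the number of positions at which two bead sequences differ.

{\rm(b)} No hook length of $\core_{t_k}\cdots\core_{t_1}\nu$ is a nonnegative integer combination of $t_1,\dots,t_k$.
\end{lemma}

\begin{proof}
An extra bead on a runner lengthens the sorted string of beads on that runner by one, which gives~(a). For~(b), observe that $\sort_t$ preserves pointwise inequalities and commutes with translations. So it preserves the property that $m(s+d)\le m(s)$ for all~$s$. The final sequence therefore has this property for $d=t_1,\dots,t_k$, and hence for all sums of these numbers.
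\end{proof}

Let $w_t(\nu)$ be the number of hooks of $\nu$ whose length $h$ is divisible by~$t$, and let $H_t(\nu)$ be the product of the corresponding numbers $h/t$. These numbers $h/t$ are the hook lengths of the partitions $\nu^0,\dots,\nu^{t-1}$ in the $t$-quotient of~$\nu$. Also $|\core_t\nu|=|\nu|-tw_t(\nu)$. We need the following standard consequence of the Murnaghan--Nakayama rule; see \cite[Section~2.7]{james-kerber} and \cite[Section~I.5]{macdonald}. If $\rho$ is a partition of $w=w_t(\nu)$ and $\sigma$ is a partition of $|\core_t\nu|$, then
\begin{equation}
\label{eq:quotient}
\chi_\nu(t\rho\cup\sigma)=\pm\,\langle s_{\nu^0}\cdots s_{\nu^{t-1}},p_\rho\rangle\,\chi_{\core_t\nu}(\sigma).
\end{equation}
Here $t\rho$ has parts $t\rho_i$, the symbols $s$ and $p$ denote Schur functions and power sums, and the sign depends only on $\nu$ and~$t$. By the hook-length formula, the case $\rho=(1^w)$ reads
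\begin{equation}
\label{eq:core}
\chi_\nu((t^w)\cup\sigma)=\pm\frac{w!}{H_t(\nu)}\,\chi_{\core_t\nu}(\sigma).
\end{equation}

\subsection{Access to Smaller Partitions}
\label{sec:access}

\begin{definition}
We have \emph{access} to $\nu$ if we know $|\nu|$ and can obtain $c\,\chi_\nu(\sigma)$, for any cycle type~$\sigma$, with one query. The \emph{multiplier} $c\ne0$ is independent of $\sigma$ and need not be known.
\end{definition}

Either oracle in Theorem~\ref{thm:main} gives access to~$\lambda$. Access to $\nu$ gives access to~$\nu'$, on multiplying by the sign character. If we know $h_1(\nu)$, then including a cycle of that length in each query gives access to $\nu$ with its first principal hook removed, with the same multiplier up to sign. This is the basic device of~\cite{chow-paulhus}. The next lemma provides a move that needs no prior knowledge.

\begin{lemma}
\label{lem:weight}
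Given access to $\nu$ and any $t\ge1$, we can compute $w_t(\nu)$, and so gain access to $\core_t\nu$, with $O(L^2)$ queries.
\end{lemma}

\begin{proof}
Fix a prime~$q$. If $F$ is a product of Schur functions of total degree~$w$, set $p_1=1$, $p_q=z$, and all other power sums equal to~$0$, and divide the resulting polynomial by its constant term. This gives
\[
\Omega_F(z)=\sum_{0\le i\le w/q}\frac{w!}{(w-qi)!\,q^i\,i!}\cdot
\frac{\langle F,p_q^ip_1^{w-qi}\rangle}{\langle F,p_1^w\rangle}\,z^i,
\]
and $\Omega_F$ is multiplicative in~$F$. We claim that
\begin{equation}
\label{eq:congruence}
\Omega_{s_\kappa}(z)\equiv(1-z)^{w_q(\kappa)}\pmod q
\end{equation}
for every partition~$\kappa$. The coefficients on the left are values of the central character of $\chi_\kappa$ on class sums, so they are integers. By the Brauer--Robinson theorem \cite[6.1.21]{james-kerber}, partitions with the same size and $q$-core lie in the same $q$-block, which means that their central characters are congruent modulo~$q$. So it suffices to treat the partition $\kappa_v$ obtained by adding $qv$ boxes to the first row of a $q$-core~$\kappa_0$.

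Let $x$ be the last bead of~$\kappa_0$, and let $E$ consist of $x$ and the gaps of~$\kappa_0$. Then $E+q\subseteq E$. The hook lengths in the first row of $\kappa_v$ are the positive numbers $x+qv-g$ with $g\in E$, and the other hook lengths do not depend on~$v$. The set $E\setminus(E+q)$ has one element on each runner, contains~$x$, and lies to the left of $x+q$. Hence for $v\ge1$,
\[
\frac{H_1(\kappa_v)}{H_1(\kappa_{v-1})}=\prod_{g\in E\setminus(E+q)}(x+qv-g)=qv\,u_v,
\]
where $u_v\equiv(q-1)!\equiv-1\pmod q$. The only border strip of size $q$ that can be removed from $\kappa_v$ lies in its first row. So the coefficient of $z^i$ in $\Omega_{s_{\kappa_v}}$ is zero for $i>v$, and for $i\le v$ it is
\[
\frac{H_1(\kappa_v)}{H_1(\kappa_{v-i})\,q^i\,i!}=\binom vi u_v\cdots u_{v-i+1}.
\]
This proves~\eqref{eq:congruence}.

Now suppose that we know $w_a(\nu)$, and let $F$ be the product of the Schur functions of the $a$-quotient of~$\nu$. By~\eqref{eq:quotient}, any coefficient of $\Omega_F$ costs two queries. By~\eqref{eq:congruence}, $\Omega_F(z)\equiv(1-z)^{w_{aq}(\nu)}$. So by Lucas's theorem, the coefficients of $z,z^q,z^{q^2},\dots$ are congruent to the negatives of the base-$q$ digits of $w_{aq}(\nu)$. Thus $w_{aq}(\nu)$ costs $O(L)$ queries. If $t\le n$, we get from $w_1(\nu)=|\nu|$ to $w_t(\nu)$ in at most $L$ such steps, and if $t>n$ then $w_t(\nu)=0$. Access to the core follows from~\eqref{eq:core}.
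\end{proof}

Define the \emph{moments} of $\nu$ by $M_k(\nu):=\sum_s(m_\nu(s)-m_\varnothing(s))s^k$. Note that $M_0=0$ and $M_1=|\nu|$.

\begin{lemma}
\label{lem:moments}
Given access to~$\nu$, we can compute $M_1,\dots,M_j$ with $j$ queries. If $\nu$ is a $j$-core, for instance if $h_1(\nu)<j$, then we can recover $\nu$ from them.
\end{lemma}

\begin{proof}
Let $\Phi(z)=\prod_i(z-x_i)/(z-y_i)=\exp\bigl(-\sum_{i\ge1}M_i/(iz^i)\bigr)$, and write $(z)_k=z(z-1)\cdots(z-k+1)$. Frobenius's formula for the value on a cycle \cite[Section~I.7, Example~7]{macdonald}, after a shift of the variable, states that
\[
(|\nu|)_k\,\frac{\chi_\nu(k,1^*)}{\chi_\nu(1^*)}=-\frac1k\,[z^{-1}]\,(z)_k\frac{\Phi(z-k)}{\Phi(z)}.
\]
The expansion is at infinity, and the left side is taken to be zero if $k>|\nu|$. The right side is $M_k$ plus a polynomial in $M_1,\dots,M_{k-1}$, so we can solve for the moments in turn.

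A $j$-core is determined by the first gaps $g_0,\dots,g_{j-1}$ on its runners. Telescoping along each runner gives
\[
\sum_s\bigl(m_\nu(s)-m_\varnothing(s)\bigr)\bigl((s+j)^k-s^k\bigr)=\sum_{i=0}^{j-1}(g_i^k-i^k).
\]
So we know the first $j$ power sums of the~$g_i$, and therefore the polynomial that has them as its roots.
\end{proof}

Incidentally, suppose that two partitions of $n$ share their first $2\lfloor\sqrt n\rfloor$ moments. Moving the negative terms across gives two sets of equal size at most $2\lfloor\sqrt n\rfloor$ with the same power sums, so the partitions are equal. This is the bound mentioned in the Introduction.

The last lemma of this section is the place where a few queries produce a great deal of information.

\begin{lemma}
\label{lem:counts}
Let $J$ and $R$ be positive integers with $J^2\le R$, and put
\[
\mathcal D:=\{d\in[1,R]: d\text{ has a prime factor greater than }R/J\}.
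\]
Suppose that we have access to two partitions $\kappa$ and $\kappa^-$ whose hook lengths are at most~$R$, and that we know the ratio of the two multipliers up to sign. Then with $O(J^2+JL^2)$ queries we can compute $\eta_d(\kappa)-\eta_d(\kappa^-)$ for all $d\in\mathcal D$.
\end{lemma}

\begin{proof}
For each $j\le J$, Lemmas \ref{lem:weight} and~\ref{lem:moments} give us $w_j$ and the $j$-core of both partitions, and hence the degrees of these cores. Equation~\eqref{eq:core} with $\sigma=(1^*)$ then gives the ratio $H_j(\kappa)/H_j(\kappa^-)$. A prime $q>R/J$ satisfies $q^2>R$, so its exponent in this ratio is
\[
\sum_{i\ge1}\bigl(\eta_{ijq}(\kappa)-\eta_{ijq}(\kappa^-)\bigr).
\]
The terms with $ij\ge J$ vanish, so we can solve for $\eta_{jq}(\kappa)-\eta_{jq}(\kappa^-)$ by downward induction on~$j$.
\end{proof}

\section{Overall Structure of the Algorithm}
\label{sec:structure}

The algorithm has an \emph{inner loop}, which finds an approximation to a partition, and an \emph{outer loop}, which turns approximations into an exact answer. The inner loop alternates between two subroutines. The first wears away a few marks in such a way that we learn the length of the new first principal hook.

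\begin{lemma}
\label{lem:expose}
Let $0<\gamma<1$, let $R$ be a power of $2$ with $(L/\gamma)^3\le R\le n^2$, and put $G=\gamma R$. Suppose that we have access to $\nu$, where $h_1(\nu)\le R$ and $\rk(\nu)\ge10G$. With $(L/\gamma)^{O(1)}$ queries we can, with high probability, gain access to a partition $\nu^*$ and compute $h_1(\nu^*)$. Here $\nu^*$ arises from $\nu$ by cancelling between $G$ and $5G$ pairs, each of length at least $h_1(\nu^*)-G$.
\end{lemma}

The second uses this hook to read the marks.

\begin{lemma}
\label{lem:read}
Let $0<\theta<1$, and let $R$ and $V$ be integers with $(L/\theta)^5\le R\le n^2$ and $V\ge\theta R$. Suppose that we have access to~$\nu$, that we know $h_1(\nu)$, and that $h_1(\nu)\le R$ and $\rk(\nu)\ge5V$. With $(L/\theta)^{O(1)}$ queries we can compute a set of marks of $\nu$ that, with high probability, has at least one of the following properties:
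\begin{enumerate}
\item[\rm(a)] it contains all but $O(\theta R)$ of the marks within distance $V$ of $x_1$ or~$y_1$;
\item[\rm(b)] it contains all but $O(V)$ of the marks of~$\nu$.
\end{enumerate}
\end{lemma}

We prove these lemmas in Sections \ref{sec:expose} and~\ref{sec:read}, and take them for granted in the rest of this section.

\subsection{The Inner Loop}

\begin{lemma}
\label{lem:approx}
Let $0<\varepsilon<1$ and let $R\le n^2$ be a power of~$2$. Given access to a partition $\nu$ with $h_1(\nu)\le R$, we can compute with $(L/\varepsilon)^{O(1)}$ queries a bead sequence that, with high probability, differs from $m_\nu$ in $O(\varepsilon R)$ positions.
\end{lemma}

\begin{proof}
If $R<(L/\varepsilon)^{21}$, we find $\nu$ exactly by Lemma~\ref{lem:moments}. Otherwise, put
\[
V=\lfloor\varepsilon^2R/10\rfloor,\qquad \gamma=\varepsilon^3/100,\qquad \theta=\varepsilon^4/100,\qquad G=\gamma R.
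\]
Start with $\nu^{(0)}=\nu$. As long as $|\nu^{(i)}|>\varepsilon^2R^2$, apply Lemma~\ref{lem:expose} to $\nu^{(i)}$, call the result $\nu^{(i+1)}$, and apply Lemma~\ref{lem:read} to $\nu^{(i+1)}$. The hypotheses hold, because~\eqref{eq:rank} gives $\rk(\nu^{(i)})>\varepsilon^2R\ge10G$, and so $\rk(\nu^{(i+1)})\ge\varepsilon^2R-5G\ge5V$. There are at most $R/G=O(\varepsilon^{-3})$ steps.

Every mark that we find is a mark of~$\nu$. We output $m_\varnothing$ with these positions flipped, and it remains to count the marks that we miss. The first step erases at most $10G$ marks. The final partition has at most $2\varepsilon R$ marks, by~\eqref{eq:rank}. If some reading has property~(b), then we miss only $O(V)$ of the marks still present at that time. So we need only consider the marks erased in steps from $\nu^{(i)}$ to $\nu^{(i+1)}$, where $i\ge1$ and the reading of $\nu^{(i)}$ had property~(a).

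If $h_1$ drops by at most $V-G$ in such a step, then every cancelled pair has length at least $h_1(\nu^{(i)})-V$. Its two marks are therefore within distance $V$ of the extreme marks of~$\nu^{(i)}$. So we miss $O(\theta R)$ marks in this step, and $O(\varepsilon R)$ in all such steps together. On the other hand, $h_1$ can drop by more than $V-G\ge V/2$ at most $2R/V=O(\varepsilon^{-2})$ times, and each of those steps erases at most $10G$ marks. This also contributes $O(\varepsilon R)$.
\end{proof}

\subsection{The Outer Loop}

The outer loop keeps a guess for $m_\lambda$ and repeatedly halves the number of errors in it. If there are $D$ errors, we sort until the bead sequence has width only slightly more than~$D$, so that Lemma~\ref{lem:approx} makes far fewer than $D$ mistakes. This is modeled on the sparse interpolation algorithm of Arnold, Giesbrecht, and Roche~\cite{agr}, which halves the number of wrong terms of a polynomial by reducing exponents modulo random primes. Sorting is not linear, but Lemma~\ref{lem:sort}(a) is an adequate substitute.

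Recall Chebyshev's estimate that $(T,2T]$ contains $\Omega(T/\log T)$ primes.

\begin{lemma}
\label{lem:range}
There is an integer $k=O(L^2)$ with the following property. If $L^3\le T\le n^2$ and $q_1,\dots,q_k$ are independent uniformly random primes in $(T,2T]$, then with probability at least $0.99$,
\[
h_1(\core_{q_k}\cdots\core_{q_1}\lambda)<2kT.
\]
\end{lemma}

\begin{proof}
Put $q=q_1$. If the subset sums of $q_2,\dots,q_k$ cover $\mathbb Z/q\mathbb Z$, then every integer that is at least $2kT$ is a nonnegative combination of the~$q_i$, and Lemma~\ref{lem:sort}(b) finishes the proof.

Reveal the primes one at a time. Let $A$ be the set of subset sums so far, and suppose that $A\ne\mathbb Z/q\mathbb Z$. The function $f(g)=|(A+g)\setminus A|$ is subadditive on $\mathbb Z/q\mathbb Z$, and its mean is $\bar f=|A|(q-|A|)/q$. For any $j\ge1$, the $j$-fold sumset of $\{g:f(g)<\bar f/j\}$ therefore omits some residue. By the Cauchy--Davenport theorem, this set has at most $q/j+1$ elements. For a suitable $j=O(L)$, that is at most half the number of primes in $(T,2T]$, and these primes are distinct modulo~$q$. So with probability at least $1/2$, the next prime enlarges $A$ by at least
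\[
\bar f/j\ge\min(|A|,q-|A|)/(2j).
\]
After $O(j\log q)=O(L^2)$ such enlargements, $A$ is the whole group.
\end{proof}

\begin{lemma}
\label{lem:halve}
Let $1\le D\le2n$ be an integer. Suppose that we have access to~$\lambda$, and that we know a bead sequence $\tilde m$ that differs from $m_\lambda$ in at most $D$ positions, all in $[-n,n)$. With $L^{O(1)}$ queries we can, with high probability, compute such a sequence with $\lfloor D/2\rfloor$ in place of~$D$.
\end{lemma}

\begin{proof}
A nonzero integer of absolute value less than $2n$ has $O(L/\log T)$ prime factors in $(T,2T]$. So a random prime in that interval divides it with probability $O(L/T)$. Take $k$ from Lemma~\ref{lem:range}, and let $T$ be a large enough constant multiple of $DL^3$ that this probability is at most $1/(100kD)$.

We describe one \emph{trial}. Choose $q_1,\dots,q_k$ as in Lemma~\ref{lem:range}, and let $\Psi_i=\sort_{q_i}\cdots\sort_{q_1}$, with $\Psi_0$ the identity. Lemma~\ref{lem:weight} gives access to the partition with bead sequence $\Psi_km_\lambda$. Apply Lemma~\ref{lem:approx} to it, where $R=O(DL^5)$ is the least power of $2$ that is at least $2kT$, and $\varepsilon$ is a small constant multiple of~$L^{-5}$. With probability at least $0.98$, the output $\hat m$ differs from $\Psi_km_\lambda$ in at most $D/100$ positions. In that case we call the trial \emph{successful} and let $E$ be the set of these positions. Otherwise we let $E=\varnothing$. (A trial that meets inconsistent data, or exceeds its allowance of queries or time, is stopped and outputs~$m_\varnothing$.)

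For $s\in[-n,n)$, flipping $\tilde m$ at $s$ changes $\Psi_i\tilde m$ in exactly one position, by Lemma~\ref{lem:sort}(a). Call it $\varphi_i(s)$. It lies in $[-n,n)$, it is congruent to $\varphi_{i-1}(s)$ modulo~$q_i$, and we can compute it without queries. Write $\varphi=\varphi_k$. The trial \emph{votes to flip} $s$ if $\hat m$ and $\Psi_k\tilde m$ differ at $\varphi(s)$.

Let $\Delta_i\subseteq[-n,n)$ be the set on which $\Psi_im_\lambda$ and $\Psi_i\tilde m$ differ, so that $|\Delta_i|\le D$. Call $s$ \emph{isolated} if, for every~$i$, no element of $\Delta_{i-1}\setminus\{\varphi_{i-1}(s)\}$ is congruent to $\varphi_{i-1}(s)$ modulo~$q_i$. Since $q_i$ is independent of $\Delta_{i-1}$ and $\varphi_{i-1}$, each $s$ is isolated with probability at least $0.99$. If $s$ is isolated, then on the $q_i$-runner through $\varphi_{i-1}(s)$, the sequences $\Psi_{i-1}m_\lambda$ and $\Psi_{i-1}\tilde m$ either agree or differ exactly at $\varphi_{i-1}(s)$. Hence $\varphi_i(s)\in\Delta_i$ if and only if $\varphi_{i-1}(s)\in\Delta_{i-1}$. It follows that the vote on $s$ is correct whenever the trial is successful, $s$ is isolated, and $\varphi(s)\notin E$.

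Call $s$ \emph{unlucky} if $\Pr(\varphi(s)\in E)>1/10$. We claim that at most $\lfloor D/2\rfloor$ positions are unlucky. If not, take a set $U$ of exactly $\lfloor D/2\rfloor+1$ of them, so that $D/2<|U|\le D$. For $s\ne s'$, the event $\varphi(s)=\varphi(s')$ requires that, for some~$i$, the positions $\varphi_{i-1}(s)$ and $\varphi_{i-1}(s')$ be distinct and congruent modulo~$q_i$. Its probability is at most $1/(100D)$. The number of $s\in U$ with $\varphi(s)\in E$ is at most $|E|$ plus the number of $s\in U$ that share their image with another element of~$U$. Its expectation is thus at most $D/100+|U|/100<|U|/10$, a contradiction.

Every position that is not unlucky receives a correct vote with probability at least $0.87$. We run $O(L)$ independent trials and follow the majority at each position of $[-n,n)$. With high probability, only unlucky positions are then wrong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
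Start with $\tilde m=m_\varnothing$ and $D=2n$, and apply Lemma~\ref{lem:halve} until $D=0$. This takes $O(L)$ applications.

The computations here and in the next two sections consist of sorting, graph searches, trial division by primes up to~$n^2$, and arithmetic with rational numbers and truncated power series of polynomial size. They take polynomial time.

Finally, each query consists of cycles that reduce $\lambda$ to an iterated core~$\kappa$ by means of~\eqref{eq:core}, together with a cycle type $\sigma$ that has a bounded number of distinct part sizes. Given~$\lambda$, the factors in~\eqref{eq:core} are easy to compute. To find $\chi_\kappa(\sigma)$, set the power sums not occurring in $\sigma$ equal to zero in the Jacobi--Trudi determinant for~$s_\kappa$. What remains is a determinant of polynomials in a bounded number of variables, which can be evaluated in polynomial time.
\end{proof}

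\section{Exposing a Principal Hook}
\label{sec:expose}

In this section we prove Lemma~\ref{lem:expose}. The idea is that sorting with random, slowly decreasing values of $t$ has nearly the same effect as peeling off principal hooks, and leaves a fairly sharp edge. We then repeat the process on finer and finer scales. The use of a few random comparisons to nearly sort two regions is familiar from sorting networks~\cite{aks,goodrich}.

\subsection{Sweeps}

Call an application of $\sort_t$ \emph{clean} if all marks of the current partition lie in $[-t,t)$. Each runner meets this interval in just two positions. So a clean sort cancels exactly the pairs of length~$t$, and Lemma~\ref{lem:weight} tells us their number~$w_t$. In Figure~\ref{fig:sort}, $\sort_6$ is clean and $\sort_4$ is not.

\begin{definition}
Let $2\le B\le n$ and $W\ge1$ be integers, and let $K$ be a multiple of $W$ with $K\ge B^2W$ and $K\ge h_1(\nu)$. A \emph{sweep} of $\nu$ with parameters $(K,W)$ consists of $B^2$ \emph{rounds}, numbered in decreasing order by
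\[
\ell=K/W-1,\ K/W-2,\ \dots,\ K/W-B^2.
\]
In round $\ell$ we apply $\sort_t$ repeatedly, each time with a fresh uniformly random integer $t\in(\ell W,(\ell+2)W)$. The number of sorts in a round is a large constant multiple of~$B^2L$.
\end{definition}

We regard the start of the sweep as the end of round $K/W$. Let $A(\ell)$ be the number of pairs cancelled by the end of round~$\ell$, and let $N(k)$ be the number of principal hooks of the \emph{initial} partition $\nu$ that are longer than~$k$. Since the principal hook lengths are distinct, $0\le N(k)-N(k+j)\le j$ for integers $j\ge0$.

For $i,j\ge0$, define \emph{blocks}
\[
X_i=[iW,(i+1)W),\qquad Y_j=[-(j+1)W,-jW).
\]
A pair with marks in $X_i$ and $Y_j$ has length strictly between $(i+j)W$ and $(i+j+2)W$. A block is \emph{thick} at a given moment if it contains at least $W/(4B^2)$ marks, and \emph{empty} if it contains none. Under clean sorts, blocks can only lose marks.

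\begin{lemma}
\label{lem:sweep}
With high probability, the following hold for every $\ell$ such that all sorts up to the end of round $\ell$ are clean.
\begin{enumerate}
\item[\rm(a)] At the end of round~$\ell$, if $i+j\ge\ell$ and one of $X_i,Y_j$ is thick, then the other is empty.
\item[\rm(b)] $|A(\ell)-N(\ell W)|\le4W$.
\item[\rm(c)] If rounds $\ell',\ell'-1,\dots,\ell$ together cancel more than $W$ pairs, then $h_1\le(\ell'+3)W$ at the end of round~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds at the start because $h_1(\nu)\le K$. By induction it suffices to treat $i+j=\ell$. Fix a mark $x\in X_i$. As long as $Y_j$ is thick, each choice of $t$ in round $\ell$ makes $x-t$ a mark of $Y_j$ with probability at least $1/(8B^2)$, and a clean sort with this $t$ erases~$x$. The same holds with the two blocks interchanged. A union bound over marks and rounds proves~(a). The rest of the proof is deterministic.

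Call a block \emph{relevant} if it contains a mark belonging to a pair of $\nu$ of length greater than $K-B^2W$. Such a mark is at distance less than $B^2W$ from $x_1$ or~$y_1$, so there are at most $2(B^2+1)\le4B^2$ relevant blocks. Only these take part in cancellations. Call a cancellation \emph{heavy} if both of its blocks were thick at the start of its round, and \emph{light} otherwise. Once a block ceases to be thick it has fewer than $W/(4B^2)$ marks left to lose, so there are at most $W$ light cancellations in all.

Consider a heavy cancellation between $X_{i_0}$ and $Y_{j_0}$ in round~$\ell_0$. Comparing lengths gives $i_0+j_0\ge\ell_0-1$. Applying (a) at the end of round $\ell_0+1$, we see that from then on, all nonempty blocks $X_i$ and $Y_j$ satisfy
\begin{equation}
\label{eq:edge}
i\le\ell_0-j_0\le i_0+1,\qquad j\le\ell_0-i_0\le j_0+1.
\end{equation}
In particular $i+j\le\ell_0+1$, and so $h_1\le(\ell_0+3)W$. Among more than $W$ cancellations there is a heavy one, so (c) follows.

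For the upper bound in~(b), let $a$ be the number of heavy cancellations by the end of round~$\ell$. Suppose that $a>0$ and that the last one is between $X_i$ and~$Y_j$, so that $i+j\ge\ell-1$. By~\eqref{eq:edge}, every one of the $a$ cancellations has $i_0\ge i-1$ and $j_0\ge j-1$. Hence the initial partition has $x_a\ge(i-1)W$ and $y_a<-(j-1)W$, which gives $h_a>(\ell-3)W$. Thus
\[
A(\ell)\le a+W\le N((\ell-3)W)+W\le N(\ell W)+4W,
\]
and this also holds if $a=0$.

For the lower bound, consider a principal hook of length greater than $(\ell+1)W$ at the end of round~$\ell$. Its marks lie in relevant blocks $X_i,Y_j$ with $i+j\ge\ell$, and by~(a) neither block is thick. So there are at most $W$ such hooks. Each cancellation lowers their number by at most one, and therefore $A(\ell)\ge N((\ell+1)W)-W\ge N(\ell W)-2W$.
\end{proof}

From now on we assume that the conclusions of Lemma~\ref{lem:sweep} hold in every sweep. By~(b), while the sorts are clean,
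\begin{equation}
\label{eq:speed}
\text{any $v$ consecutive rounds cancel at most $(v+8)W$ pairs.}
\end{equation}

\subsection{Passing to a Finer Scale}

Divide each sweep into $B$ \emph{runs} of $B$ consecutive rounds. Note that we keep our access to every partition met along the way, so we can always go back to one of them.

\begin{lemma}
\label{lem:zoom}
Suppose that a sweep is clean up to the end of the run with rounds $\ell+B-1,\dots,\ell$, and that this run cancels at least $\rho BW$ pairs, where $\rho B>1$. Let $\bar\nu$ be the partition at the end of the first round by which the run has cancelled more than $W$ pairs, and put $\bar K=(\ell+B+2)W$. Then $h_1(\bar\nu)\le\bar K$, and $\bar\nu$ has at least $(\rho-16/B)BW$ principal hooks longer than $\bar K-BW$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:sweep}(c). Let $\ell_1$ be the round that produces~$\bar\nu$. By~\eqref{eq:speed}, the run has cancelled at most $10W$ pairs at that point, so $A(\ell)-A(\ell_1)\ge\rho BW-10W$. The number of hooks in question is at least
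\[
N((\ell+2)W)-A(\ell_1)\ge A(\ell)-6W-A(\ell_1)\ge\rho BW-16W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expose}]
Let $B$ be the least power of $2$ with $B\ge1000L/\gamma$. Since $n$ is large, $B^2\le R$. Note that $R/B\le G/1000$.

\emph{The first sweep} has $K=R$ and $W=R/B^2$. We stop it at the end of the first run by which at least $3G$ pairs have been cancelled in total. We check by induction that it is clean. If all sorts before round $\ell$ were clean, then at most $4G$ pairs have been cancelled, by~\eqref{eq:speed}. So the rank is at least $6G>2W$. On each side of the origin, at most $W$ marks lie in the block of index~$0$, and fewer than $W$ lie in blocks that are not thick. Hence each side has a thick block of positive index. By Lemma~\ref{lem:sweep}(a) at the end of round $\ell+1$, all blocks of index at least $\ell$ are empty. So all marks lie in $[-\ell W,\ell W)$, and round $\ell$ is clean. The argument also shows that $\ell\ge2$, so we stop before the rounds are used up.

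By~\eqref{eq:speed}, the runs that begin after the total has reached $G$ cancel at least $G$ pairs between them. One of them therefore cancels at least $G/B=\gamma BW$ pairs. We apply Lemma~\ref{lem:zoom} to that run, with $\rho=\gamma$.

\emph{The later sweeps} proceed as follows. Suppose that we have just applied Lemma~\ref{lem:zoom} with parameters $W$ and~$\rho$, and that $W\ge B$. We perform a complete sweep of $\bar\nu$ with parameters $(\bar K,\bar W)$, where $\bar W=W/B$. Provided that this sweep is clean, Lemmas \ref{lem:sweep}(b) and~\ref{lem:zoom} show that it cancels at least $(\rho-16/B)B^2\bar W-4\bar W$ pairs. So one of its runs cancels at least $(\rho-20/B)B\bar W$ pairs, and we apply Lemma~\ref{lem:zoom} to that run. There are at most $L$ sweeps, so $\rho$ stays above $\gamma/2$, and the condition $\rho B>1$ always holds.

We check by induction that the later sweeps are clean. By~\eqref{eq:speed}, up to the start of any round they have together cancelled at most $2(R/B+R/B^2+\cdots)<G$ pairs. The current rank is therefore at least~$5G$, so the current $x_1$ and $-y_1$ are both at least $R/B\ge B^2\bar W$. Every $t$ in the round satisfies
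\[
t>\bar K-B^2\bar W\ge x_1-y_1-B^2\bar W\ge\max(x_1,-y_1),
\]
as required.

\emph{The process ends} when we have applied Lemma~\ref{lem:zoom} with $W<B$. Let $\nu^*=\bar\nu$. Since $\rho>16/B$, the number $h_1(\nu^*)$ lies in $(\bar K-BW,\bar K]$, an interval of length less than~$B^2$. By the Murnaghan--Nakayama rule, it is the largest $t\le|\nu^*|$ in this interval with $\chi_{\nu^*}(t,1^*)\ne0$, and we find it by trying them all.

Between $G$ and $5G$ pairs were cancelled on the way from $\nu$ to~$\nu^*$. In each sweep, the pairs cancelled before reaching $\bar\nu$ have length greater than $\bar K-(B+2)W\ge h_1(\nu^*)-G$. Finally, there are $O(B^4L^2)$ sorts, so the number of queries is $O(B^4L^4)$.
\end{proof}

\section{Reading the Marks}
\label{sec:read}

In this section we prove Lemma~\ref{lem:read}, and we keep its notation and hypotheses. Write $m=m_\nu$, $x=x_1$, $y=y_1$, and $h=x-y$. Since $\rk(\nu)\ge5V$, we have $h\ge9V$ and $y+V<0\le x-V$.

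Let $J=\lceil C_1L^2/\theta^2\rceil$, where $C_1$ is a large constant. Then $J^2\le R$, because $n$ is large. Let $\mathcal D$ be the set defined in Lemma~\ref{lem:counts}.

\subsection{Shifts of the Readable Lengths}

The set $\mathcal D$ may have very small density, and we know nothing about it in any particular short interval. However, its translates by any dense set cover nearly everything.

\begin{lemma}
\label{lem:cover}
There is an absolute constant $c_1>0$ with the following property. Let $Z\subseteq[1,R]$ be a set of at least $\theta R$ integers. Among the integers $a$ with $a-Z\subseteq[1,R]$, all but at most $\theta R$ satisfy
\[
|\{u\in Z:a-u\in\mathcal D\}|\ge c_1\theta R/L.
\]
\end{lemma}

\begin{proof}
Put $\xi=J^{-1/2}$ and $Q=R/J=\xi^2R$, and let $\mathcal Q$ be the set of primes in $(Q,2Q]$. Define functions supported on $[1,R]$ by
\[
g_q(d)=q\,\mathbf 1_{q\mid d}-1,\qquad g=\frac1{|\mathcal Q|}\sum_{q\in\mathcal Q}g_q.
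\]
Write $\hat g(\alpha)=\sum_dg(d)e^{2\pi i\alpha d}$. We claim that
\begin{equation}
\label{eq:fourier}
\hat g(\alpha)=O(\xi RL)\qquad\text{for all }\alpha\in[-1/2,1/2].
\end{equation}

First let $|\alpha|\le\xi/(2Q)$. On any $q$ consecutive integers in $[1,R]$, the values of $g_q$ sum to zero, their absolute values sum to at most~$2q$, and $e^{2\pi i\alpha d}$ varies by $O(\xi)$. So $\hat g_q(\alpha)=O(\xi R+Q)=O(\xi R)$.

Now let $|\alpha|>\xi/(2Q)$. If $q\alpha$ is farther than $\xi/2$ from every integer, then summing two geometric series gives $\hat g_q(\alpha)=O(Q/\xi)=O(\xi R)$. Suppose that there are $k$ other primes $q\in\mathcal Q$. Each has an integer $b$ with $|q\alpha-b|\le\xi/2$, and $0<|b|<q$. The fractions $b/q$ are in lowest terms, so they are distinct. The $2k$ lattice points $\pm(q,b)$ lie in the parallelogram
\[
\{(v_1,v_2):|v_1|\le2Q,\ |v_1\alpha-v_2|\le\xi/2\},
\]
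which has area $4\xi Q$. If $k\ge2$ they are not collinear, so by Pick's theorem their convex hull has area at least $k-1$. Thus $k\le4\xi Q+1=O(\xi Q)$. Since $|\hat g_q|\le2R$ and $|\mathcal Q|=\Omega(Q/L)$, these primes contribute $O(\xi RL)$. This proves~\eqref{eq:fourier}.

By Parseval's identity,
\[
\sum_a\Bigl|\sum_{u\in Z}g(a-u)\Bigr|^2=O(\xi^2R^2L^2|Z|).
\]
So the inner sum exceeds $|Z|/2$ in absolute value for only $O(RL^2/(J\theta))$ integers~$a$, which is at most $\theta R$ if $C_1$ is large. For any other $a$ with $a-Z\subseteq[1,R]$, we have $\sum_{u\in Z}(1+g(a-u))\ge|Z|/2$. On $[1,R]$, the function $1+g$ vanishes outside~$\mathcal D$. It is at most $2Q/|\mathcal Q|=O(L)$, because $Q^2\ge R$ and so at most one prime in $\mathcal Q$ divides any~$d$. The lemma follows.
\end{proof}

\subsection{Moving the Ends of the Hook}

To make use of translates, we need to measure hook lengths from positions other than $x$ and~$y$. We do this by sorting both $\nu$ and the partition $\nu^-$ obtained from it by cancelling the pair $(x,y)$. We have access to $\nu^-$ because we know~$h$. We also know $x$ and~$y$, since $M_2(\nu)-M_2(\nu^-)=x^2-y^2$. This use of the value on a transposition is due to Miller~\cite{miller}.

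\begin{lemma}
\label{lem:probe}
Let $u$ be an integer with $0<u<h/2$.
\begin{enumerate}
\item[\rm(a)] We can find $m(y+u)$ and $m(x-u)$ with $O(L^2)$ queries.
\item[\rm(b)] Suppose that $m(y+u)=0$. With $O(J^2)$ queries we can find, for all positions $s=y+u+d$ such that $d\in\mathcal D$ and $u<d<h-2u$, the number
\[
\begin{cases}
m(s-u)-m(s),&\text{if }m(x-u)=0;\\
m(x+y-s)-m(s),&\text{if }m(x-u)=1.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=h-u$, $\kappa=\core_t\nu$, and $\kappa^-=\core_t\nu^-$. Since $2t>h$, each runner meets $[y,x]$ in at most two positions. A position strictly between $y+u$ and $x-u$ is the only one on its runner in $[y,x]$, so sorting leaves its value unchanged. The sequences of $\nu$ and $\nu^-$ differ on two runners, which meet $[y,x]$ in $\{y+u,x\}$ and $\{y,x-u\}$. Sorting these two runners, we see that $\kappa$ is obtained from $\kappa^-$ by moving one bead from $z'$ to~$z$, where
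\[
z=\begin{cases}y+u,&\text{if }m(y+u)=0;\\x,&\text{if }m(y+u)=1,\end{cases}
\qquad
z'=\begin{cases}y,&\text{if }m(x-u)=0;\\x-u,&\text{if }m(x-u)=1.\end{cases}
\]
The first two moments of $\kappa$ and $\kappa^-$ give $z-z'\ne0$ and $z^2-z'^2$, and hence $z$ and~$z'$. This proves~(a).

For~(b), note that $H_t(\nu)=H_t(\nu^-)=1$. So by~\eqref{eq:core}, the multipliers of $\kappa$ and $\kappa^-$ have the known ratio $\pm w_t(\nu)!/w_t(\nu^-)!$, and Lemma~\ref{lem:counts} applies. Let $m^\circ$ be $m_\kappa$ with the bead at $z$ deleted. Putting a bead into a gap $v$ of $m^\circ$ changes $\eta_d$ by $1-m^\circ(v-d)-m^\circ(v+d)$. Therefore
\[
\eta_d(\kappa)-\eta_d(\kappa^-)=m^\circ(z'-d)+m^\circ(z'+d)-m^\circ(z-d)-m^\circ(z+d).
\]
Now $m^\circ$ equals $1$ to the left of~$y$, equals $0$ to the right of~$x$, and agrees with $m$ strictly between $y+u$ and $x-u$. With $z=y+u$ and $u<d<h-2u$, the right side is thus $m(s-u)-m(s)$ if $z'=y$, and $m(x+y-s)-m(s)-1$ if $z'=x-u$.
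\end{proof}

\subsection{Solving the Equations}

An equation of the second kind in Lemma~\ref{lem:probe}(b) compares a position with its mirror image, and it determines both values when they differ. If they usually differ, this is all we need. If they often agree, then equations of the first kind become available, for $\nu$ or for its conjugate, and these link almost all positions together.

\begin{proof}[Proof of Lemma~\ref{lem:read}]
Put $\delta=c_1\theta^2R/L$; this is large, since $R\ge(L/\theta)^5$. Choose $u\in[1,V]$ uniformly and independently a number of times equal to a large constant multiple of $L^2/\theta^2$. For each chosen $u$ with $m(y+u)=0$, apply Lemma~\ref{lem:probe}(b). Form a graph on $[y,x]$ by joining two positions whenever we have learned the difference of their values.

One value of $m$ on a connected component determines all the others. If a component has an edge with nonzero difference, then we already know such a value, because $m$ takes only the values $0$ and~$1$. In every component with at least $\delta/2$ vertices, we find one value by Lemma~\ref{lem:probe}(a), which reaches every position of $[y,x]$ other than $y$, $x$, and the midpoint. We carry out the same procedure for~$\nu'$, and output all the marks of $\nu$ that have been determined in either run. The number of queries is $O(J^2L^2/\theta^2)=O((L/\theta)^6)$.

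For the analysis, let
\[
Z_{ab}=\{u\in[1,V]:m(y+u)=a,\ m(x-u)=b\}.
\]
Conjugation interchanges $Z_{00}$ and~$Z_{11}$, so there are two cases.

\medskip
\emph{Case 1: $|Z_{00}|<\theta R$ and $|Z_{11}|<\theta R$.}
Apart from $O(\theta R)$ exceptions, the marks within distance $V$ of $x$ or $y$ are the positions $y+v$ and $x-v$ with $v\in Z_{01}$. If $|Z_{01}|<\theta R$, then property~(a) holds trivially. Otherwise let $Z$ consist of the $\lceil\theta R\rceil$ smallest elements of~$Z_{01}$.

For $v\in Z_{01}\setminus Z$ and $u\in Z$, the number $d=h-v-u$ satisfies $u<d<h-2u$. By Lemma~\ref{lem:cover}, for all but $\theta R$ of these~$v$, at least $c_1\theta R/L$ elements $u\in Z$ give $d\in\mathcal D$. Each sample is such an element with probability at least $c_1\theta/L$, so with high probability one is chosen for each of these~$v$. Taking $s=x-v$, we then learn that $m(y+v)-m(x-v)=-1$, which reveals both marks. So property~(a) holds.

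\medskip
\emph{Case 2: $|Z_{00}|\ge\theta R$.}
Let $\Gamma$ be the graph on $[y,x]$ that we would obtain by applying Lemma~\ref{lem:probe}(b) to every $u\in Z_{00}$. Its edges have the form $\{s-u,s\}$. If $y+2V<s<x-V$, then $d=s-y-u$ satisfies $u<d<h-2u$ for every $u\in[1,V]$. By Lemma~\ref{lem:cover}, all but $\theta R$ of these positions $s$ have degree at least $c_1\theta R/L=\delta/\theta$ in~$\Gamma$.

Repeatedly delete a vertex whose current degree is less than~$\delta$, until none is left, and call the resulting graph~$\Gamma'$. At most $\delta(R+1)$ edges are deleted. So at most $2\theta(R+1)$ of the deleted vertices had degree at least $\delta/\theta$ in~$\Gamma$. Hence $\Gamma'$ contains all but $O(V)$ positions of $[y,x]$, and its minimum degree is at least~$\delta$.

Consider the spanning subgraph of $\Gamma'$ formed by the edges learned so far, and call a component of it \emph{small} if it has fewer than $\delta/2$ vertices. Any vertex of a small component has at least $\delta/2$ edges of $\Gamma'$ that leave the component, and these come from at least $\delta/4$ different values of~$u$. So the next sample joins this component to another with probability at least $\delta/(4R)$. If $j$ small components are joined to others, then the number of small components drops by at least $j/2$. Each sample therefore multiplies the expected number of small components by at most $1-\delta/(8R)$.

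After $O(LR/\delta)=O(L^2/\theta^2)$ samples, with high probability no small component remains. We then determine $m$ on every vertex of~$\Gamma'$, so property~(b) holds.
\end{proof}

\section{Concluding Remarks}

We have made no effort to keep the exponent small. The outer loop makes $O(L^2)$ trials, in which $\varepsilon$ has order $L^{-5}$ and $\theta$ has order~$L^{-20}$. A trial has $O(L^{15})$ steps, and the cost of a step is dominated by the $O((L/\theta)^6)=O(L^{126})$ queries of Lemma~\ref{lem:read}. So Theorem~\ref{thm:main} holds with $C=143$, and the algorithm is of no practical use as it stands. We know of no lower bound that tends to infinity with~$n$. Could a bounded number of adaptive queries be enough?

It would also be interesting to remove the randomness. We rely on it in an essential way in Lemma~\ref{lem:sweep}(a), where every last mark must be cleared from a block, and in Lemma~\ref{lem:halve}, where the errors must be kept on different runners.

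Finally, our queries are highly adaptive, since Equation~\eqref{eq:core} requires the exact value of~$w_t$. Wildon \cite[Problem~2.9]{wildon} asked for the size of the smallest set of permutations that distinguishes all irreducible characters of $S_n$ at once. Our method does not decide whether this number is also polylogarithmic in~$n$.

\end{document}
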